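# A short proof of Veech's theorem of higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Ye extended Veech's characterization of the regionally proximal relation to the relations $\mathbf{RP}^{[d]}$ of a minimal abelian group action. Their proof combines theorems of Shao and Ye on dynamical cubes with an inductive construction and several pages of estimates. We replace the construction by the observation that one family of open sets consists of dense sets. This also shows that the top vertex of the Veech configuration can be prescribed anywhere in a dense $G_\delta$ set. We then prove the required fact about cubes by a short induction. The whole proof uses only compactness and Baire's theorem.

## 1. Introduction

Throughout, $G$ is an abelian group with identity $e$, acting by homeomorphisms on a nonempty compact metric space $(X,\rho)$. The action is *minimal*: every orbit is dense. No countability assumption is made on $G$.

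For $\mathbf g=(g_1,\dots,g_d)\in G^d$ and $\epsilon\in\{0,1\}^d$, write
$$\mathbf g^{\epsilon}=g_1^{\epsilon_1}\cdots g_d^{\epsilon_d}.$$
Put $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$.

Following Host, Kra and Maass [HKM], $(x,y)\in\mathbf{RP}^{[d]}$ means that for every $\delta>0$ there are $x',y'\in X$ and $\mathbf g\in G^d$ with
$$\rho(x,x')<\delta,\qquad \rho(y,y')<\delta,\qquad \rho(\mathbf g^\epsilon x',\mathbf g^\epsilon y')<\delta\quad\text{for all }\epsilon\ne\mathbf 0 .$$

**Theorem.** *Let $d\ge1$ and $x,y\in X$. Then $(x,y)\in\mathbf{RP}^{[d]}$ if and only if there are a sequence $(\mathbf g_n)$ in $G^d$ and points $z_\epsilon\in X$, $\epsilon\in\{0,1\}^d$, with $z_{\mathbf 0}=y$, such that*
$$\mathbf g_n^\epsilon x\to z_\epsilon\quad\text{and}\quad(\mathbf g_n^\epsilon)^{-1}z_{\mathbf 1}\to z_{\mathbf 1-\epsilon}\qquad\text{for all }\epsilon\neq\mathbf 0. \tag{1}$$
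*Moreover, in this case the points that can occur as $z_{\mathbf 1}$ form a dense $G_\delta$ subset of $X$.*

### Previous work

The equivalence is due to Veech [V] for $d=1$; see [AGN] for a later study of that case. For general $d$ it is the main theorem of Qiu and Ye [QY], whose proof is the only earlier one that I know. That proof has two layers.

The first layer is quoted from Shao and Ye [SY]. It consists of the minimality of certain orbit closures in the space of dynamical cubes, and the resulting description of $\mathbf{RP}^{[d]}$. Shao and Ye used the structure theory of minimal flows, and Glasner [G] gave a proof by enveloping semigroups. The theory is extended to arbitrary groups in [GGY] and is developed through the universal minimal flow in [AD] and [A]. The case $d=1$ for commutative semigroups is treated with ultrafilters in [BDGL].

The second layer is the construction in [QY]. A sequence in $G^{d+1}$ is chosen inductively, with summable errors, and its terms are interleaved into $d$ sequences of long products. The limits in (1) are then obtained from Cauchy estimates and estimates for iterated limits.

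### What is new

We simplify both layers.

* **Section 2 replaces the whole construction of [QY]** by a category argument. We choose $z_{\mathbf 1}$ first. The elements $\mathbf g_n$ can then be chosen independently of one another, and all limits come from compactness. The argument is the same for every $d$. It also gives the last sentence of the Theorem, which is not in [QY].
* **Section 3 removes the dependence on [SY].** The fact about cubes that we need, Lemma 3, is known. We give a new proof by a three-step induction, without enveloping semigroups, ultrafilters, invariant measures or structure theory.

The references are given for credit only. No result from them is assumed.

## 2. Proof of the Theorem

Fix $d\geq 1$ and $x,y\in X$. Call $(w,\mathbf g)\in X\times G^d$ a *$\delta$-witness* if
$$\rho(w,y)<\delta\qquad\text{and}\qquad\rho(\mathbf g^\epsilon x,\mathbf g^\epsilon w)<\delta\quad\text{for all }\epsilon\ne\mathbf 0 .$$
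This is the condition defining $\mathbf{RP}^{[d]}$, with $x'=x$.

**Lemma 1.** *If $(x,y)\in\mathbf{RP}^{[d]}$, then a $\delta$-witness exists for every $\delta>0$.*

This is a known consequence of [SY], recorded in a remark at the end of [G]. We prove it from the definitions in Section 3.

**Necessity.** Let $(x,y)\in\mathbf{RP}^{[d]}$, and put
$$U_\delta=\{\mathbf g^{\mathbf 1}w:\ (w,\mathbf g)\text{ is a }\delta\text{-witness}\}.$$

*The set $U_\delta$ is open.* For fixed $\mathbf g$, the admissible points $w$ form an open set, and $\mathbf g^{\mathbf 1}$ is a homeomorphism.

*The set $U_\delta$ is dense.* Let $O\subseteq X$ be nonempty and open. By minimality and compactness, there is a finite set $K\subseteq G$ with $X=\bigcup_{t\in K}t^{-1}O$. Choose $\eta\in(0,\delta)$ such that $\rho(p,q)<\eta$ implies $\rho(tp,tq)<\delta$ for all $t\in K$. Take an $\eta$-witness $(w,\mathbf g)$, and then $t\in K$ with $t\mathbf g^{\mathbf 1}w\in O$. Put
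$$\mathbf h=(tg_1,g_2,\dots,g_d).$$
Each $\mathbf h^\epsilon$ equals $\mathbf g^\epsilon$ or $t\mathbf g^\epsilon$, so $(w,\mathbf h)$ is a $\delta$-witness. Hence $\mathbf h^{\mathbf 1}w=t\mathbf g^{\mathbf 1}w$ lies in $U_\delta\cap O$.

By Baire's theorem, $U=\bigcap_{n\geq 1} U_{1/n}$ is a dense $G_\delta$ set. Take any $z\in U$, and write $z=\mathbf g_n^{\mathbf 1}w_n$, where $(w_n,\mathbf g_n)$ is a $1/n$-witness. Pass to a subsequence along which
$$z_\epsilon:=\lim_n\mathbf g_n^\epsilon w_n$$
exists for every $\epsilon\in\{0,1\}^d$. Then $z_{\mathbf 0}=y$ and $z_{\mathbf 1}=z$. For $\epsilon\ne\mathbf 0$, the witness condition gives $\mathbf g_n^\epsilon x\to z_\epsilon$, and
$$(\mathbf g_n^\epsilon)^{-1}z_{\mathbf 1}=\mathbf g_n^{\mathbf 1-\epsilon}w_n\to z_{\mathbf 1-\epsilon}.$$
This is (1).

**Sufficiency.** We argue as in [QY]. Assume (1) with $z_{\mathbf 0}=y$, and put $w_n=(\mathbf g_n^{\mathbf 1})^{-1}z_{\mathbf 1}$. Then
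$$\mathbf g_n^\epsilon w_n=(\mathbf g_n^{\mathbf 1-\epsilon})^{-1}z_{\mathbf 1}\to z_\epsilon$$
for every $\epsilon$, the case $\epsilon=\mathbf 1$ being trivial. So $w_n\to y$, and $\rho(\mathbf g_n^\epsilon x,\mathbf g_n^\epsilon w_n)\to0$ for $\epsilon\ne\mathbf 0$. Thus, for each $\delta>0$, the pair $(w_n,\mathbf g_n)$ is a $\delta$-witness for large $n$, and $(x,y)\in\mathbf{RP}^{[d]}$.

This also shows that $z_{\mathbf 1}\in U$. Hence the set of possible points $z_{\mathbf 1}$ is exactly $U$. ∎

## 3. Proof of Lemma 1

We begin with a standard genericity fact. It is a form of the generic continuity of semicontinuous maps [F]; compare [G, Theorem 1.1(4)].

**Lemma 2.** *Let $G$ act by homeomorphisms, not necessarily minimally, on a nonempty compact metric space $Z$. Let*
$$R=\overline{\{(a,ta):a\in Z,\ t\in G\}}.$$
*There is a point $v\in Z$ such that $(u,v)\in R$ implies $u\in\overline{Gv}$.*

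*Proof.* Fix a countable base of $Z$. For each basic set $B$, the set $GB$ is open, so its boundary is closed and nowhere dense. By Baire's theorem, some point $v$ lies in none of these boundaries.

Suppose $(a_n,t_na_n)\to(u,v)$, and let $B$ be a basic neighbourhood of $u$. Then $t_na_n\in GB$ for large $n$, so $v\in\overline{GB}$. By the choice of $v$, we get $v\in GB$. Thus $Gv$ meets $B$. ∎

### Cubes

We use the dynamical cubes of [HKM]. For $k\ge0$, let $X^{[k]}=X^{\{0,1\}^k}$, and let $p^{[k]}$ be the point all of whose coordinates equal $p\in X$. There are two commuting actions on $X^{[k]}$:

* the *face action* of $G^k$, given by $(F_{\mathbf g}c)_\epsilon=\mathbf g^\epsilon c_\epsilon$;
* the *diagonal action* of $G$, given by $(tc)_\epsilon=tc_\epsilon$.

The compact set
$$Q_k=\overline{\{F_{\mathbf g}\,p^{[k]}:\ p\in X,\ \mathbf g\in G^k\}}$$
is invariant under both actions, and $Q_0=X$.

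Split $X^{[k+1]}=X^{[k]}\times X^{[k]}$ according to the last digit of $\epsilon$. The definitions give
$$F_{(\mathbf g,t)}(a,b)=(F_{\mathbf g}a,\ tF_{\mathbf g}b), \tag{2}$$
and therefore
$$Q_{k+1}=\overline{\{(a,ta):a\in Q_k,\ t\in G\}}\subseteq Q_k\times Q_k. \tag{3}$$

Write $c\rightsquigarrow c'$ if $c'$ lies in the closure of the face orbit of $c$. This relation is transitive, because orbit closures are closed and invariant. If $c\in Q_k$ and $c\rightsquigarrow c'$, then $c'\in Q_k$ and $c'_{\mathbf 0}=c_{\mathbf 0}$.

The next statement is equivalent to Shao and Ye's theorem that the face orbit closure of $p^{[k]}$ is the unique minimal subset of $\{c\in Q_k:c_{\mathbf 0}=p\}$.

**Lemma 3.** *If $c\in Q_k$ and $c_{\mathbf 0}=p$, then $c\rightsquigarrow p^{[k]}$.*

*Proof.* The case $k=0$ is trivial. Assume the statement for $k$.

First, for every $b\in Q_k$, the set $\{tF_{\mathbf g}b:t\in G,\ \mathbf g\in G^k\}$ is dense in $Q_k$. Indeed, its closure is invariant under both actions and, by the induction hypothesis, contains a constant point $q^{[k]}$. By minimality of $X$ it contains all constant points, and hence all of $Q_k$.

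Let $v\in Q_k$ be given by Lemma 2 for the diagonal action on $Z=Q_k$. By (3), the relation $R$ of that lemma is $Q_{k+1}$. Now let $c=(a,b)\in Q_{k+1}$ with $c_{\mathbf 0}=p$. Using (2), we show that for some $u\in Q_k$,
$$(a,b)\ \rightsquigarrow\ (u,v)\ \rightsquigarrow\ (u,u)\ \rightsquigarrow\ (p^{[k]},p^{[k]})=p^{[k+1]}.$$

1. By the density just proved, choose $(\mathbf g_n,t_n)$ with $t_nF_{\mathbf g_n}b\to v$. Along a subsequence, $F_{\mathbf g_n}a$ converges to some $u\in Q_k$. Then $(a,b)\rightsquigarrow(u,v)$. In particular, $(u,v)\in Q_{k+1}$ and $u_{\mathbf 0}=p$.
2. By the choice of $v$, we have $u\in\overline{Gv}$. The maps $F_{(e,\dots,e,t)}$ therefore give $(u,v)\rightsquigarrow(u,u)$.
3. By the induction hypothesis, $u\rightsquigarrow p^{[k]}$. The maps $F_{(\mathbf g,e)}$ therefore give $(u,u)\rightsquigarrow(p^{[k]},p^{[k]})$. ∎

Lemma 1 follows from two applications of Lemma 3, along the lines of [SY].

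*Proof of Lemma 1.* Choose $x_n\to x$, $y_n\to y$ and $\mathbf g_n\in G^d$ with $\rho(\mathbf g_n^\epsilon x_n,\mathbf g_n^\epsilon y_n)\to0$ for all $\epsilon\ne\mathbf 0$. By minimality, $x_n\in\overline{Gy_n}$, so (3) gives
$$\bigl(F_{\mathbf g_n}y_n^{[d]},\ F_{\mathbf g_n}x_n^{[d]}\bigr)\in Q_{d+1}.$$
Let $(a,b)\in Q_{d+1}$ be a subsequential limit of these points. Then $a_{\mathbf 0}=y$, $b_{\mathbf 0}=x$, and $a_\epsilon=b_\epsilon$ for $\epsilon\ne\mathbf 0$.

By Lemma 3, $b\rightsquigarrow x^{[d]}$. Applying the same face maps to both halves, as (2) allows, gives
$$(a,b)\rightsquigarrow(y,x,x,\dots,x),$$
where $y$ is in position $\mathbf 0$. This point therefore lies in $Q_{d+1}$. By Lemma 3 again,
$$(y,x,x,\dots,x)\rightsquigarrow(y,y,y,\dots,y). \tag{4}$$
So there is $(\mathbf g,t)\in G^d\times G$ such that the points
$$tx,\qquad \mathbf g^\epsilon x,\qquad \mathbf g^\epsilon tx\qquad(\epsilon\ne\mathbf 0)$$
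are all at distance less than $\delta/2$ from $y$. Then $(tx,\mathbf g)$ is a $\delta$-witness. ∎

This completes the proof of the Theorem.

## 4. Two by-products

**One top vertex serves all $y$ and all $d$.** For each $x\in X$ there is a dense $G_\delta$ set of points $z$ such that, whenever $d\geq 1$ and $(x,y)\in\mathbf{RP}^{[d]}$, one can take $z_{\mathbf 1}=z$ in the Theorem.

To see this, choose for each $d$ a countable dense subset of $\{y:(x,y)\in\mathbf{RP}^{[d]}\}$, and intersect the countably many corresponding sets $U$. If $\rho(y,y')<\delta$, then a $\delta$-witness for $(x,y')$ is a $2\delta$-witness for $(x,y)$. So this intersection lies in the set $U$ attached to every $d$ and every $y$ with $(x,y)\in\mathbf{RP}^{[d]}$.

**The relation $\mathbf{RP}^{[d]}$ is an equivalence relation** (Shao and Ye [SY]). Reflexivity and symmetry are clear. The proof of Lemma 1 shows that $(x,y)\in\mathbf{RP}^{[d]}$ is equivalent to (4). After deleting the fixed coordinate $\mathbf 0$, statement (4) says that $(y,\dots,y)$ lies in the $G^{d+1}$-orbit closure of $(x,\dots,x)$. This condition is transitive.
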